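\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathrm{X}}

\begin{document}

\title[Short proofs for quasihyperbolic geodesics]{Short Proofs for Quasihyperbolic Geodesics in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rasila and Talponen proved that the geodesics of a H\"older continuous weight are $C^1$ in any Banach space whose modulus of convexity has power type. We give a half-page proof of this theorem, using only difference quotients and a geometric series. For the quasihyperbolic metric, a second argument shows that uniform convexity suffices, with no condition on the modulus. We also shorten the proofs of their theorems on uniqueness and non-existence of geodesics in convex domains.
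\end{abstract}

\maketitle

\section{Introduction}

The \emph{quasihyperbolic metric} of a domain is obtained by dividing the length element by the distance to the boundary. It goes back to Gehring, Palka and Osgood \cite{GO,GP}, and it is the basis of V\"ais\"al\"a's theory of quasiconformal maps in Banach spaces \cite{V99}. Martin \cite{Martin} proved that its geodesics in $\R^n$ have Lipschitz derivatives. For Hilbert spaces, see \cite{V07}.

Rasila and Talponen \cite[Theorem 3.1]{RT} showed that geodesics are $C^1$ whenever the modulus of convexity has power type and the weight is H\"older continuous on compact sets. Their argument was later applied to a larger class of weights in \cite{RTZ}. V\"ais\"al\"a \cite{V13} independently treated the quasihyperbolic weight in a class of spaces containing $L^p$, $1<p<\infty$. De Pauw, Lemenant and Millot \cite{DLM} obtained smoothness, under a Dini condition on the inverse of the modulus, from a regularity theory for almost minimizing sets.

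Our main purpose is a short proof of the theorem of Rasila and Talponen, stated below as Theorem \ref{thm:holder}. Their proof first differentiates the geodesic almost everywhere, using reflexivity and the Radon--Nikodym property. It then bounds the mean oscillation of the derivative by two inequalities for random vectors, and appeals to the Lebesgue differentiation theorem for the Bochner integral. None of this is needed. A difference quotient of step $2h$ is the midpoint of two quotients of step $h$, so the definition of uniform convexity applies to it directly. The height estimates and the comparison of secant lines in \cite{DLM} are not needed either.

We keep two ingredients of \cite{RT}: the comparison of an arc with its chord, and the summation over dyadic scales. The idea of applying convexity to three equally spaced points of a geodesic is due, on finite-dimensional manifolds, to Calabi and Hartman \cite{CH} and Lytchak and Yaman \cite{LY}. Theirs is the closest earlier argument. It passes through a characterization of $C^{1,\beta}$ maps by second differences, in place of which we use the one-line Lemma \ref{lm:C1}.

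For locally Lipschitz weights the summation can be avoided as well. We compare two distant difference quotients in one step, by a form of the classical variation of du Bois-Reymond (Theorem \ref{thm:lip}). It follows that quasihyperbolic geodesics are $C^1$ in \emph{every} uniformly convex Banach space. We have not found this statement in the literature. In finite dimensions, the study of differentiability of minimizers without the Euler equation goes back to Busemann and Mayer \cite{BM}.

Section \ref{sec:exist} reproves the two other theorems of \cite{RT}. It is independent of Section \ref{sec:smooth}, which contains the main proof.

\subsection{Preliminaries}

Throughout, $\X$ is a real Banach space, $\Omega\subsetneq\X$ is a domain, and $w\colon\Omega\to(0,\infty)$ is a continuous function, the \emph{weight}. A rectifiable path $\gamma$ in $\Omega$ has the \emph{$w$-length}
\[
\ell_w(\gamma)=\int_\gamma w(x)\,\|dx\|.
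\]
The infimum of $\ell_w$ over the paths from $x$ to $y$ is denoted by $d_w(x,y)$, and a path attaining it is a \emph{$d_w$-geodesic}. It makes no difference whether paths are required to be injective, since erasing loops does not increase $\ell_w$. Smoothness of a geodesic refers to its parametrization by norm length.

Write $d(x)=\dist(x,\partial\Omega)$. The weight $w=1/d$ gives the quasihyperbolic length $\ell_{\mathrm{qh}}$ and the quasihyperbolic metric $k_\Omega$. As $d$ is positive and $1$-Lipschitz, this weight is locally Lipschitz, and Lipschitz on compact sets.

The \emph{modulus of convexity} of $\X$ is
\[
\delta_\X(\epsilon)=\inf\Big\{1-\Big\|\frac{x+y}2\Big\| : \|x\|,\|y\|\le1,\ \|x-y\|\ge\epsilon\Big\},\qquad 0\le\epsilon\le2.
\]
It is standard that requiring $\|x\|=\|y\|=1$ and $\|x-y\|=\epsilon$, as in \cite{RT}, gives the same function when $\dim\X\ge2$; see \cite[Section 1.e]{LT}. Clearly $\delta_\X$ is non-decreasing. The space is \emph{uniformly convex} if $\delta_\X(\epsilon)>0$ for all $\epsilon>0$. The modulus has \emph{power type} $p\in[2,\infty)$ if $\delta_\X(\epsilon)\ge c\epsilon^p$ for some $c>0$, that is,
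\begin{equation}\label{eq:power}
c\|x-y\|^p\le 1-\Big\|\frac{x+y}2\Big\|\qquad\text{whenever }\|x\|,\|y\|\le1.
\end{equation}

Two further notions occur only in Theorem \ref{thm:unique}. The space is \emph{strictly convex} if $\|x+y\|=\|x\|+\|y\|$ with $x,y\ne0$ forces $x/\|x\|=y/\|y\|$. It has the \emph{Radon--Nikodym property} (RNP) if every Lipschitz path in $\X$ is differentiable almost everywhere. Such a path is then the Bochner integral of its derivative; see \cite{DU}.

\section{Existence and uniqueness of geodesics}\label{sec:exist}

The following result is \cite[Theorem 2.1]{RT}, where it is deduced from the strict convexity of quasihyperbolic balls \cite{RT12}.

\begin{theorem}\label{thm:unique}
Let $\X$ be strictly convex with the RNP, and let $\Omega$ be convex. Then two points of $\Omega$ are joined by at most one quasihyperbolic geodesic, up to parametrization.
\end{theorem}

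Like \cite{MV,RT12}, we average two geodesics. If they are parametrized by quasihyperbolic length, one is left with a uniqueness problem for a differential equation; see \cite[Section 3]{KRT}. Constant speed in the norm removes this step.

\begin{proof}
Let $\gamma_0,\gamma_1\colon[0,1]\to\Omega$ be geodesics from $x$ to $y\ne x$, with constant norm speeds $L_0,L_1$. Put $k=k_\Omega(x,y)$ and $d_i=d\circ\gamma_i$, so that $\int_0^1L_i/d_i\,dt=k$. The function $d$ is concave on $\Omega$, because a convex combination of two balls contained in $\Omega$ is a ball contained in $\Omega$. Concavity, the triangle inequality and the Cauchy--Schwarz inequality give, in turn,
\begin{align*}
k\le\ell_{\mathrm{qh}}\Big(\frac{\gamma_0+\gamma_1}2\Big)
&\le\int_0^1\frac{\|\gamma_0'+\gamma_1'\|}{d_0+d_1}\,dt
\le\int_0^1\frac{L_0+L_1}{d_0+d_1}\,dt\\
&\le\frac1{L_0+L_1}\int_0^1\Big(\frac{L_0^2}{d_0}+\frac{L_1^2}{d_1}\Big)\,dt=k.
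\end{align*}
Hence $\|\gamma_0'+\gamma_1'\|=L_0+L_1$ a.e., and strict convexity yields $\gamma_0'/L_0=\gamma_1'/L_1$ a.e. Integrating, we get $(\gamma_0(t)-x)/L_0=(\gamma_1(t)-x)/L_1$ for all $t$. The case $t=1$ gives $L_0=L_1$, and so $\gamma_0=\gamma_1$.
\end{proof}

The next result is \cite[Theorem 2.3]{RT}. The idea of lifting coordinates by tent functions comes from there. We note that one coordinate is enough, and that no polygonal approximation is required.

\begin{theorem}
Let $f=(f_n)\in\ell^1=c_0^*$ have infinitely many non-zero terms, and let $\Omega=\{x\in c_0: f(x)>0\}$. Then no quasihyperbolic geodesic joins two distinct points of $\Omega$.
\end{theorem}

\begin{proof}
Normalize $\|f\|=1$, so that $d=f$ on $\Omega$. Let $\gamma=(\gamma_n)\colon[0,L]\to\Omega$ be any path from $x$ to $y\neq x$, parametrized by norm length. Choose $n$ such that $f_n\ne0$ and $|x_n|,|y_n|,|\gamma_n(L/2)|<L/4$. Reflecting the $n$th coordinate if necessary, we may assume $f_n>0$. Put
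\[
\tau(t)=\min\{x_n+t,\ y_n+L-t\}.
\]
Since $\gamma_n$ is $1$-Lipschitz, $\tau\ge\gamma_n$, with equality at $0$ and $L$. Moreover $\tau(L/2)>L/4>\gamma_n(L/2)$. Replacing $\gamma_n$ by $\tau$ therefore gives a $1$-Lipschitz path $\sigma$ from $x$ to $y$ with $f\circ\sigma\ge f\circ\gamma$, strictly so near $L/2$. Thus
\[
\ell_{\mathrm{qh}}(\sigma)\le\int_0^L\frac{dt}{f(\sigma(t))}<\int_0^L\frac{dt}{f(\gamma(t))}=\ell_{\mathrm{qh}}(\gamma).\qedhere
\]
\end{proof}

\section{Smoothness of geodesics}\label{sec:smooth}

The main theorem is \cite[Theorem 3.1]{RT}, here with the endpoints included.

\begin{theorem}\label{thm:holder}
Suppose that the modulus of convexity of $\X$ has power type, and that $w$ is H\"older continuous on each compact subset of $\Omega$. Then every $d_w$-geodesic $\gamma\colon[0,L]\to\Omega$, parametrized by norm length, is $C^1$ on $[0,L]$.
\end{theorem}

The H\"older exponent and constant may depend on the compact set. For Lipschitz weights the power type can be dropped.

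\begin{theorem}\label{thm:lip}
Suppose that $\X$ is uniformly convex and that $w$ is locally Lipschitz. Then every $d_w$-geodesic $\gamma\colon[0,L]\to\Omega$, parametrized by norm length, is $C^1$ on $[0,L]$. If $\delta_\X$ has power type $p$, then $\gamma'$ is H\"older continuous with exponent $1/(p-1)$.
\end{theorem}

\begin{corollary}
In any proper subdomain of a uniformly convex Banach space, all quasihyperbolic geodesics are $C^1$.
\end{corollary}

Both proofs work with the difference quotients
\[
D_h(t)=\frac{\gamma(t+h)-\gamma(t)}h,\qquad h>0,\quad 0\le t\le L-h.
\]
These are continuous in $t$, and $\|D_h(t)\|\le1$ because $\gamma$ is $1$-Lipschitz. A geodesic traversed backwards is again a geodesic, so it suffices to prove smoothness on $[0,L)$.

\begin{lemma}\label{lm:C1}
If the sequence $(D_{2^{-n}})$ is uniformly Cauchy on $[0,T]$ for every $T<L$, then $\gamma$ is $C^1$ on $[0,L)$.
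\end{lemma}

\begin{proof}
The limit $v$ is continuous on $[0,L)$. Letting $h=2^{-n}\to0$ in the identity of Riemann integrals
\[
\int_0^tD_h=\frac1h\int_t^{t+h}\gamma-\frac1h\int_0^h\gamma
\]
gives $\int_0^tv=\gamma(t)-\gamma(0)$. Hence $\gamma'=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Fix $r>0$ smaller than the distance from $\gamma([0,L])$ to $\X\setminus\Omega$. The chords $[\gamma(s),\gamma(t)]$ with $|s-t|\le r$ lie in $\Omega$. Their union $K$ is the image of a compact set under $(s,t,\lambda)\mapsto\lambda\gamma(s)+(1-\lambda)\gamma(t)$, so it is compact. Choose $m,H,\alpha>0$ such that $w\ge m$ and $|w(x)-w(y)|\le H\|x-y\|^\alpha$ on $K$.

Let $0<2h\le r$ and $0\le t\le L-2h$. Let $a$ be the minimum of $w$ on the arc $\gamma([t,t+2h])$, and $b$ the maximum of $w$ on its chord. The arc and the chord together have diameter at most $2h$, so $b-a\le H(2h)^\alpha$. Their norm lengths are $2h$ and $2h\|D_{2h}(t)\|$. Since $\gamma$ is a geodesic, the $w$-length of the arc is at most that of the chord, and therefore
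\[
a\le b\,\|D_{2h}(t)\|.
\]
Now $D_{2h}(t)$ is the midpoint of $D_h(t)$ and $D_h(t+h)$, which lie in the unit ball. By \eqref{eq:power},
\begin{equation}\label{eq:main}
c\,\big(2\|D_h(t)-D_{2h}(t)\|\big)^p\le1-\|D_{2h}(t)\|\le\frac{b-a}b\le\frac Hm(2h)^\alpha.
\end{equation}
Thus $\|D_h(t)-D_{2h}(t)\|\le Ch^{\alpha/p}$, with $C$ independent of $t$ and $h$. Since $\sum_n2^{-n\alpha/p}<\infty$, Lemma \ref{lm:C1} applies.
\end{proof}

\begin{remark}
If $w|_K$ has modulus of continuity $\nu$, the right side of \eqref{eq:main} becomes $\nu(2h)/m$. The proof then needs only $\sum_n\nu(2^{-n})^{1/p}<\infty$. This is the condition to which the hypothesis of \cite[Theorem 3.1]{RTZ} is reduced in that paper.
\end{remark}

In the proof just given, passing to the chord replaces two adjacent increments of $\gamma$ by their average. For a Lipschitz weight the increments need not be adjacent, because the arc between them can be translated at little cost.

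\begin{proof}[Proof of Theorem \ref{thm:lip}]
By compactness of $\gamma([0,L])$ there are $r,m,H>0$ such that, for all $u\in[0,L]$ and $\xi\in\X$ with $\|\xi-\gamma(u)\|\le r$,
\[
\xi\in\Omega,\qquad w(\xi)\ge m,\qquad |w(\xi)-w(\gamma(u))|\le H\|\xi-\gamma(u)\|.
\]
Let $0<2h\le r$, $s\ge0$ and $s+h\le t\le L-h$. Put $x=D_h(s)$, $y=D_h(t)$, $z=(x+y)/2$, and define
\[
\sigma(u)=
\begin{cases}
\gamma(s)+(u-s)z, & s\le u\le s+h,\\
\gamma(u)+h(y-x)/2, & s+h\le u\le t,\\
\gamma(t+h)-(t+h-u)z, & t\le u\le t+h.
\end{cases}
\]
The formulas agree at $s+h$ and at $t$, so $\sigma$ is a path from $\gamma(s)$ to $\gamma(t+h)$. On the middle interval it has speed $1$, and $\|\sigma-\gamma\|=h\|x-y\|/2\le h$. On the union $E$ of the two outer intervals it has speed $\|z\|\le 1$, and $\|\sigma-\gamma\|\le2h$. In particular $\sigma$ lies in $\Omega$. Since $\gamma$ is a geodesic,
\begin{align*}
0&\le\ell_w(\sigma)-\ell_w(\gamma|_{[s,t+h]})\\
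&=\int_s^{t+h}\big(w(\sigma)-w(\gamma)\big)\,du-(1-\|z\|)\int_Ew(\sigma)\,du\\
&\le H\Big(4h^2+\frac h2(t-s)\|x-y\|\Big)-2hm(1-\|z\|).
\end{align*}
Using $h\le t-s$ and $\|x-y\|\le2$ in the last step, we obtain
\begin{equation}\label{eq:exchange}
\delta_\X(\|x-y\|)\le1-\|z\|\le\frac Hm\Big(2h+\frac{t-s}4\|x-y\|\Big)\le\frac{3H}m(t-s).
\end{equation}

Fix $\epsilon\in(0,2]$, and let $0<\rho\le r/2$ satisfy $3H\rho/m<\delta_\X(\epsilon)$. Let $h=\rho/N$ for a positive integer $N$, and let $0\le s\le L-\rho$. By \eqref{eq:exchange}, each of the vectors $D_h(s+jh)$, $0\le j<N$, is within $\epsilon$ of $D_h(s)$. Their average is $D_\rho(s)$, so $\|D_\rho(s)-D_h(s)\|\le\epsilon$. Taking $\rho$ and $h$ to be powers of $1/2$, we see that Lemma \ref{lm:C1} applies.

Finally, suppose that \eqref{eq:power} holds. Letting $h\to0$ in the middle inequality of \eqref{eq:exchange}, with $s<t<L$ fixed, gives
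\[
c\|\gamma'(s)-\gamma'(t)\|^p\le\frac H{4m}(t-s)\|\gamma'(s)-\gamma'(t)\|.
\]
This is the asserted H\"older estimate, and it extends to $t=L$ by continuity.
\end{proof}

In a Hilbert space one may take $p=2$. Theorem \ref{thm:lip} thus also recovers the Lipschitz continuity of the derivative of a quasihyperbolic geodesic, proved in $\R^n$ by Martin \cite{Martin}.

\end{document}
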